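\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bon}{\mathsf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\BPEXP}{\mathrm{BPEXP}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\inc}{\mathsf{step}}
\newcommand{\rem}{\mathsf{rem}}
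\newcommand{\tile}{\mathsf{tile}}
\DeclareMathOperator*{\avg}{avg}

\title{Hardness of sampling dense exponential random hypergraph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dense exponential random hypergraph model gives each $k$-uniform hypergraph $x$ on $n$ vertices the weight
$e^{n^k\sH(x)}$, where $\sH$ is a fixed linear combination of homomorphism densities.
Already for graphs, local Markov chains can mix exponentially slowly.
For ferromagnetic graph models, however, a good starting point removes this obstruction at almost all parameters \cite{BNN}.
This leaves the question of whether any fixed dense model is hard for \emph{every} algorithm, and we answer it for all $k\ge3$.
For each set of integers in NP, such as the primes, we construct a model whose edge density tends to $0.99$ as $n\to\infty$
inside the set and to $0.01$ outside it.
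Unless $\NEXP\subseteq\BPEXP$, the same construction gives a fixed model which cannot be sampled in polynomial time,
even if a fraction $\frac12-\eps$ of the edge indicators may be wrong.
The constant $\frac12$ is optimal.

Earlier hardness results either take the model as part of the input \cite{BDE} or use weights without the dense scaling \cite{Jae}.
Our main tool is a simulation theorem: dense hypergraph models reproduce, with vanishing error in total variation,
Gibbs measures on colored graphs at inverse temperature $n^{k-2}$.
It also yields a model with a continuum of vertex types, a bounded segment of parameters containing infinitely many
first-order transitions, and the undecidability of replica symmetry.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix an integer $k\ge2$.
A real function $\sH$ of $k$-uniform hypergraphs determines, for each $n$, a random $k$-uniform hypergraph $X_n$
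on $n$ labeled vertices through
\begin{equation}\label{eq:gibbs}
  \P[X_n=x]=\frac{e^{n^k\sH(x)}}{Z_n(\sH)} .
\end{equation}
When $\sH$ is a linear combination of homomorphism densities, with coefficients independent of $n$,
we call this a \emph{dense exponential random hypergraph model}.
The interactions in such a model are weak.
The conditional probability of an edge given all the others stays bounded away from $0$ and $1$,
and flipping any other single edge changes it by $O(n^{-1})$.

The case $k=2$ is the dense exponential random graph model (ERGM), which comes from the statistics of networks \cite{FS}.
Its free energy and phase transitions \cite{CD,RY}, its approximation by models with independent edges \cite{EG,RR},
and its dynamics \cite{BBS,BNN} have all been studied in detail.
The case $k\ge3$ is the corresponding model for interactions among groups.
In either case, fitting the model by likelihood calls for samples from \eqref{eq:gibbs} or estimates of $Z_n(\sH)$,
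so a basic question is whether these can always be obtained in time polynomial in $n$.

There are reasons to expect that they can.
The model has finitely many parameters, no disorder and no geometry, and the only input is the number $n$.
We show that for every $k\ge3$ they nevertheless cannot, under a standard complexity assumption.
The reason is an unconditional fact about the measures themselves: their macroscopic state can depend on $n$
through a nondeterministic computation.
For example, there is a single $3$-uniform model in which
\begin{equation}\label{eq:primes}
  \text{edge density of }X_n=\begin{cases}0.99+o(1)&\text{if $n$ is prime},\\ 0.01+o(1)&\text{if $n$ is composite},\end{cases}
\end{equation}
with probability tending to $1$.

\subsection{Problem setup and related works}

We abbreviate ``$k$-uniform hypergraph'' to \emph{$k$-graph}.
For a $k$-graph $x$ on $[n]=\{1,\dots,n\}$, put $x(v_1,\dots,v_k)=1$ if $\{v_1,\dots,v_k\}$ is an edge, and $0$ otherwise.
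In particular the value is $0$ when two arguments coincide.
The symbol $\avg$ denotes an average over independent uniform vertices of $[n]$.
The \emph{homomorphism density} of a $k$-graph $F$ with vertex set $[r]$ is
\[
  t(F,x)=\avg_{v_1,\dots,v_r}\ \prod_{\{i_1,\dots,i_k\}\in F}x(v_{i_1},\dots,v_{i_k}),
\]
and a \emph{Hamiltonian} is a finite sum $\sH(x)=\sum_j\beta_j\,t(F_j,x)$, possibly including a constant term.
We call $\sH$ \emph{explicit} if each $\beta_j$ is a rational linear combination of $1$ and logarithms of positive integers.
Our hard examples are explicit, so their difficulty is not hidden in the digits of a parameter.
The normalized \emph{codegrees}, \emph{degrees} and \emph{edge density} of $x$ are
\[
  c_{vw}(x)=\avg_{z_1,\dots,z_{k-2}}x(v,w,z_1,\dots,z_{k-2}),\qquad
  d_v(x)=\avg_w c_{vw}(x),\qquad
  \rho(x)=\avg_v d_v(x).
\]
The \emph{Hamming-Wasserstein distance} between two random $k$-graphs on $[n]$ is the minimum, over couplings,
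of the expected number of $k$-sets which are an edge of exactly one of them.
It is at most $\binom nk$ times their total variation distance.
Implicit constants throughout may depend on everything except $n$ and the configuration under consideration.

\subsubsection{Slow mixing and efficient sampling}

An ERGM is \emph{ferromagnetic} if all coefficients other than that of the single edge are nonnegative.
Bhamidi, Bresler and Sly \cite{BBS} showed that the Glauber dynamics of such a model mixes in $O(n^2\log n)$ steps at high temperature,
whereas at low temperature every local chain needs $e^{\Omega(n)}$ steps.
The second statement concerns a class of algorithms and their worst starting states.
Indeed, Bresler, Nagaraj and Nichani \cite{BNN} proved that, for almost all ferromagnetic parameters,
the dynamics started from a suitable Erd\H{o}s--R\'enyi graph produces an accurate sample in $O(n^2\log n)$ steps.

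Approximation in the Hamming-Wasserstein distance is a much weaker requirement.
At high temperature an Erd\H{o}s--R\'enyi graph is already within $O(n^{3/2})$ of the ERGM \cite{RR},
and for arbitrary parameters the ERGM is within $o(n^2)$ of a mixture of block models \cite{EG}.
We will prove hardness for this weak notion.

\subsubsection{Earlier hardness results}

Bannister, Devanny and Eppstein \cite{BDE} proved that general exponential families on graphs are hard to sample and to normalize.
There the model is part of the input, so an instance of a hard problem can be written into its features and weights.

The closest predecessor of our work is due to Jaeger \cite{Jae}.
He considered distributions defined by weighted first-order formulas.
Assuming that deterministic and nondeterministic exponential time differ,
he ruled out approximate inference in time polynomial in the size of the domain.
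His proof uses the theorem of Jones and Selman \cite{JS} on the possible sizes of finite models of a sentence;
see also \cite{BVGS} for exact counting.
The idea of using $n$ as the input to a nondeterministic machine comes from these works.
Their reductions enforce logical constraints on the random structure itself, using weights which are not scaled down with $n$.
This is not available in \eqref{eq:gibbs}, where every edge is flipped at bounded cost.
Some examples with rescaled weights are analyzed in \cite{TK}.
We know of no earlier superpolynomial lower bound against general algorithms, even a conditional one,
for a fixed explicit model of the form \eqref{eq:gibbs}.

\subsubsection{The structure of the limit}

Write $\sH(p)=\sum_j\beta_jp^{|F_j|}$, where $|F_j|$ is the number of edges of $F_j$,
and let $h(p)=-p\log p-(1-p)\log(1-p)$.
We call $\sH$ \emph{replica symmetric} if
\begin{equation}\label{eq:rs}
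  \lim_{n\to\infty}n^{-k}\log Z_n(\sH)=\max_{0\le p\le1}\Big(\sH(p)+\frac{h(p)}{k!}\Big),
\end{equation}
that is, if the free energy is attained by independent and identically distributed edges.
Chatterjee and Diaconis \cite{CD} showed that ferromagnetic ERGMs are replica symmetric and that some other ERGMs are not.

When symmetry is broken, one often finds \emph{multipodal} limits, in which the vertices fall into finitely many classes
of statistically identical vertices.
Kenyon, Radin, Ren and Sadun \cite{KRRS} proved this for models built from edges and stars.
A hypergraph version is studied in \cite{ARW}, in the framework of \cite{LZ}, whose limit objects are functions of $k$ vertex variables.
Such functions do not record structure carried by \emph{pairs} of vertices, which is what our examples use.
Finally, the edge-triangle ERGM approaches infinitely many different Tur\'an graphs as its parameters tend to infinity
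in different directions \cite{YRF}.
For hypergraphs we will find all of these phases at bounded parameters.

\subsection{Statement of results and some proof ideas}

From now on $k\ge3$ is fixed.
Call a set $\cS\subseteq\N$ \emph{verifiable} if it is accepted by a nondeterministic Turing machine which,
given $n$ in binary, runs in time $n^{o(1)}$.
Every set in NP is verifiable, since for such a set the running time is a power of $\log n$.
Our main result says that any verifiable set can select the phase.

\begin{theorem}\label{thm:size}
Let $\cS\subseteq\N$ be verifiable and let $p_0,p_1\in(0,1)$ be distinct rationals.
There is an explicit Hamiltonian on $k$-graphs such that, in probability,
$\rho(X_n)\to p_1$ as $n\to\infty$ in $\cS$, and $\rho(X_n)\to p_0$ as $n\to\infty$ in $\N\setminus\cS$.
\end{theorem}

Erratic dependence of a Gibbs state on the volume is familiar from disordered systems \cite{NS}.
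Here it occurs with no disorder and no boundary.
Next, let $\NEXP$ and $\BPEXP$ be the classes of languages decided in time $2^{\mathrm{poly}(\ell)}$, on inputs of length $\ell$,
by nondeterministic machines and by randomized machines with bounded error respectively.
The assumption $\NEXP\not\subseteq\BPEXP$ is the exponential-time version of $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
This is the natural time scale, as the input $n$ has only about $\log n$ bits.

\begin{theorem}\label{thm:hard}
Assume that $\NEXP\not\subseteq\BPEXP$.
\begin{enumerate}[label=(\alph*)]
\item For every $\eps>0$ there is an explicit Hamiltonian on $k$-graphs for which no randomized algorithm running in time
polynomial in $n$ outputs, for all large $n$, a $k$-graph within Hamming-Wasserstein distance $(\frac12-\eps)\binom nk$ of $X_n$.
In particular, none achieves total variation distance $\frac12-\eps$.
\item There is an explicit Hamiltonian on $k$-graphs for which no such algorithm approximates $Z_n(\sH)$ within a factor
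$e^{\sqrt n}$, with probability at least $\frac23$, for all large $n$.
\end{enumerate}
\end{theorem}

Tossing an independent fair coin for each $k$-set gives Hamming-Wasserstein distance at most $\frac12\binom nk$ from any model,
so the constant in (a) cannot be improved.
Our method also shows that the limit of a dense hypergraph model need not have a simple description.

\begin{theorem}\label{thm:limit}
The following hold for models on $k$-graphs.
\begin{enumerate}[label=(\alph*)]
\item There is an explicit Hamiltonian for which the empirical distribution of the $n$ numbers
$\avg_w(c_{vw}(X_n)-\frac12)^2$, $v\in[n]$, converges in probability to the uniform distribution on $[0,k^{-4}]$.
\item There are explicit Hamiltonians $\sH_0,\sH_1$ such that $\lim_n n^{-k}\log Z_n(\sH_0+\gamma\sH_1)$ exists for $\gamma\in[0,3]$
and fails to be differentiable at infinitely many points of this interval.
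\item No algorithm decides whether a given explicit Hamiltonian is replica symmetric.
\end{enumerate}
\end{theorem}

With finitely many classes of vertices, the limiting distribution in (a) would have finite support.
So that model is not multipodal.

We now describe the proofs.
Suppose that the vertices and pairs carry hidden labels $g$, and that each $k$-set is an edge independently,
with probability equal to the sum of the labels inside it.
Since $k\ge3$, each pair lies in at least $n-2$ potential edges.
The labels can therefore be read off from local counts, namely degrees and codegrees,
and polynomials in these counts are Hamiltonians.
We let $\sH$ read the labels from $x$, and then score $x$ by its log-likelihood under those labels plus $n^k\Phi(g)$,
for a function $\Phi$ of our choice.
The likelihood cancels the entropy of the edges, and what is left is the Gibbs measure $e^{n^k\Phi(g)}$ on labels.
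This is Theorem \ref{thm:sim}.
There are only $O(n^2)$ labels, so the hidden measure is at inverse temperature $n^{k-2}$.

When $k=3$ this is not cold enough to imitate \cite{JS,Jae} directly.
A violated constraint on three vertices costs only $O(1)$, while the labels have entropy of order $n^2$.
We therefore proceed in two steps.
First we make a hidden graph resemble a Tur\'an graph with $q\asymp n^{1/200}$ parts, so accurately that
the base-$q$ digits of $n$ can be recovered from a bounded number of coarse densities.
Then we run a Turing machine on these densities, using a small set of vertices and many copies of each tape cell.
An accepting computation earns a reward which exceeds the entropy of the small set but is too small to disturb the first step.
This reward tips the balance between two otherwise identical phases.

The Hamiltonians are built for the purpose.
They involve large and disconnected hypergraphs, their coefficients have both signs and are tuned exactly,
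and the asymptotics set in only for enormous $n$.
We make no claim about generic parameters or about $k=2$.
Theorems \ref{thm:size} and \ref{thm:hard} also depend on lower-order terms in the exponent,
and so on the convention, as in \cite{CD}, that densities count all homomorphisms and not only injective ones.

\subsection{Outline of the article}

Section \ref{sec:inputs} states the results we take from the literature.
In Section \ref{sec:sim} we prove the simulation theorem.
Section \ref{sec:size} constructs a hidden measure from which $n$ can be decoded, and Section \ref{sec:tableau} adds the computation.
The three theorems above are then proved in Section \ref{sec:main}.
Theorem \ref{thm:limit} does not use Sections \ref{sec:size} and \ref{sec:tableau}.

\section{Inputs from extremal graph theory and computation}\label{sec:inputs}

We need three facts about homomorphism densities in ordinary graphs, and the usual encoding of computations by tilings.

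\subsection{Homomorphism densities in graphs}

We use the basic theory of graphons, including compactness and the approximation of any graphon by graphs of every large order;
see \cite{Lov}.

\begin{theorem}[Bollob\'as \cite{Bol}]\label{thm:bollobas}
Let $\varphi$ be the continuous function on $[0,1]$ which equals $2s^2-s$ at the points $s=1-1/q$, $q=1,2,\dots$,
and is linear between consecutive such points.
Then $t(K_3,G)\ge\varphi(t(K_2,G))$ for every graph $G$.
\end{theorem}

Equality holds for complete multipartite graphs with equal parts.

\begin{theorem}[Hatami and Norine \cite{HN}]\label{thm:hn}
No algorithm decides, given graphs $G_1,\dots,G_r$ and integers $a_1,\dots,a_r$,
whether $\sum_i a_i\,t(G_i,G)\ge0$ for every graph $G$.
\end{theorem}

\begin{theorem}[\cite{DHJ,LS}]\label{thm:half}
Let $W_*(s,s')=\ind{s+s'\le1}$.
There are graphs $G_1,\dots,G_r$ such that any graphon $W$ with $t(G_i,W)=t(G_i,W_*)$ for all $i$
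satisfies $t(G,W)=t(G,W_*)$ for every graph $G$.
\end{theorem}

\subsection{Tilings}

A \emph{tile system} over an alphabet $\Sigma$ consists of a finite set $\cT$ of tiles, horizontal and vertical compatibility relations on $\cT$,
subsets $\cT_{\rm left},\cT_{\rm right},\cT_{\rm bottom},\cT_{\rm top}$, and a letter of $\Sigma$ for each tile of $\cT_{\rm bottom}$.
A map $\{0,\dots,a\}\times\{0,\dots,a'\}\to\cT$ is a \emph{valid tiling} if neighboring tiles are compatible
and the tiles along each of the four sides lie in the corresponding subset.
Its bottom row then spells a word of length $a+1$.
The next lemma is the classical construction in which each row records one step of a machine.

\begin{lemma}[see \cite{vEB}]\label{lem:tiles}
Let $M$ be a nondeterministic one-tape machine with input alphabet $\Sigma$ which senses the ends of its input and never moves past them.
There is a tile system over $\Sigma$ with the following properties.
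If a valid tiling spells a word, then $M$ accepts that word.
If $M$ accepts a nonempty word in $T$ steps, then that word is spelled by a valid tiling with $O(T+1)$ rows.
\end{lemma}

\section{Simulation of cold Gibbs measures}\label{sec:sim}

In this section we show that any Gibbs measure on labels, of the form described in the introduction,
is hidden inside a dense hypergraph model.

\subsection{Hidden labels}

Let $\cA_0,\cA_1,\cA_2$ be nonempty finite sets of rationals with $\cA_1=-\cA_1$ and $\cA_2=-\cA_2$.
We call them \emph{admissible} if
\[
  a\pm\Big(k\max\cA_1+\tbinom k2\max\cA_2\Big)\in(0,1)\qquad\text{for all }a\in\cA_0 .
\]
A \emph{labeling} $g$ consists of a global label $g_\varnothing\in\cA_0$, a label $g_v\in\cA_1$ for each $v\in[n]$,
and a label $g_{vw}=g_{wv}\in\cA_2$ for each pair $v\ne w$.
Let $Q_g$ be the law of the $k$-graph in which each $k$-set $e$ is present independently with probability
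\[
  g_\varnothing+\sum_{v\in e}g_v+\sum_{\{v,w\}\subseteq e}g_{vw}.
\]
A \emph{pattern density} is the average over $v_1,\dots,v_r$ of a fixed finite product of factors of the forms
\begin{equation}\label{eq:factors}
  \ind{g_\varnothing=a},\qquad \ind{|g_{v_i}|=a},\qquad \ind{v_i\ne v_j\text{ and }|g_{v_iv_j}|=a}\quad(i\ne j).
\end{equation}
A \emph{label polynomial} is a finite linear combination of pattern densities, with coefficients independent of $n$.
Label polynomials include the constants and are closed under products.
They also include
\begin{equation}\label{eq:tau}
  \frac1n=1-\sum_{a\in\cA_2,\ a\ge0}\ \avg_{v,w}\ind{v\ne w\text{ and }|g_{vw}|=a}.
\end{equation}
For a label polynomial $\Phi$, define
\[
  \Xi_n=\sum_g e^{n^k\Phi(g)},\qquad \nu_n(g)=\frac{e^{n^k\Phi(g)}}{\Xi_n}.
\]

\begin{theorem}\label{thm:sim}
Fix admissible sets and a label polynomial $\Phi$.
For every large enough integer $\lambda$ there is a Hamiltonian $\sH$ on $k$-graphs such that
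\[
  Z_n(\sH)=\big(1+O(n^{-1})\big)\,e^{-\lambda n^{k-1}}\,\Xi_n ,
\]
and the law of $X_n$ is within total variation distance $O(n^{-1})$ of the mixture $\sum_g\nu_n(g)Q_g$.
If $\Phi$ has rational coefficients, then $\sH$ is explicit.
\end{theorem}

The proof uses two lemmas.
The first recovers the labels from the low-order terms of the Hoeffding decomposition \cite{Hoe} of $x$, which are
\[
  r_\varnothing=\rho,\qquad r_v=d_v-\rho,\qquad r_{vw}=c_{vw}-d_v-d_w+\rho .
\]
These all lie in $[-2,2]$.
The signs of the labels, which $\Phi$ ignores, are there to keep the three levels from interfering with each other.

\begin{lemma}\label{lem:read}
Let $g\sim\nu_n$ and, given $g$, let $x\sim Q_g$.
There is a constant $C$ such that, with probability $1-e^{-\Omega(n^{1/3})}$, all the differences
\[
  r_\varnothing-g_\varnothing,\qquad r_v-g_v,\qquad r_{vw}-g_{vw},\qquad c_{vw}-(g_\varnothing+g_v+g_w+g_{vw})\qquad(v\ne w)
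\]
are at most $Cn^{-1/3}$ in absolute value.
\end{lemma}

We call $(g,x)$ \emph{readable} if these bounds hold.

\begin{proof}[Proof of Lemma \ref{lem:read}]
Given $g_\varnothing$ and all absolute values, the nonzero vertex and pair labels have independent uniform signs.
Put $g_{vv}=0$.
By Hoeffding's inequality, with probability $1-e^{-\Omega(n^{1/3})}$ we have
$|\avg_z g_z|\le n^{-1/3}$ and $|\avg_z g_{vz}|\le n^{-1/3}$ for every $v$.
Fix such a $g$ and a pair $v\ne w$.
Tuples with a repeated vertex form an $O(n^{-1})$ fraction of those in the definition of $c_{vw}$, so
\[
  \E[c_{vw}\mid g]=g_\varnothing+g_v+g_w+g_{vw}+O(n^{-1/3}).
\]
Moreover $c_{vw}$ is $1+O(n^{-1})$ times the mean of $\binom{n-2}{k-2}=\Omega(n)$ independent indicators.
Hoeffding's inequality and a union bound give the last estimate of the lemma.
Averaging it over $w$ gives $d_v=g_\varnothing+g_v+O(n^{-1/3})$, and averaging again gives $\rho=g_\varnothing+O(n^{-1/3})$.
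The other three estimates follow.
\end{proof}

The second lemma provides polynomials which round a number to a nearby label.
They need to be accurate only near the labels, but they must be bounded on the whole range.

\begin{lemma}\label{lem:poly}
Let $\cA\subset[-2,2]$ be a finite set of rationals and let $m\ge1$ be an integer.
There are rational polynomials $P^{\cA}_a$, $a\in\cA$, such that on $[-2,2]$ we have
\[
  P^{\cA}_a\ge0,\qquad \sum_{a\in\cA}P^{\cA}_a\le1,\qquad 1-P^{\cA}_a(s)=O(|s-a|^m).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Let $\ell_a$ be the Lagrange polynomial which is $1$ at $a$ and $0$ on $\cA\setminus\{a\}$, and put
\[
  f_a(s)=\big(1-(1-\ell_a(s))^2\big)^2\,\big(1-(s-a)^2/16\big)^{N}.
\]
On $[-2,2]$ this is nonnegative, and it is at most $1$ on the neighborhood of $a$ where $|1-\ell_a|\le1$.
Taking $N$ large makes it at most $1$ elsewhere too.
Also $f_a(a)=1$, and $f_a(b)=0$ for $b\in\cA\setminus\{a\}$.
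Hence $F_a=1-(1-f_a^m)^m$ takes values in $[0,1]$, with $1-F_a(s)=O(|s-a|^m)$ and $F_a(s)=O(|s-b|^m)$ for such $b$.
Set $P^{\cA}_a=F_a\prod_{b\ne a}(1-F_b)$.
The sum over $a$ is the probability that exactly one of several independent events occurs, so it is at most $1$.
Finally, $1-P^{\cA}_a\le(1-F_a)+\sum_{b\ne a}F_b$.
\end{proof}

\subsection{Construction of the Hamiltonian}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
A \emph{soft labeling} $\pi$ consists of sub-probability vectors $\pi_\varnothing$ on $\cA_0$, $\pi_v$ on $\cA_1$,
and $\pi_{vw}=\pi_{wv}$ on $\cA_2$, for all $v,w\in[n]$ including $v=w$.
A labeling $g$ gives a soft labeling $\delta_g$, made of point masses except that $(\delta_g)_{vv}=0$.
Define
\begin{align*}
  \Delta(\pi,\pi')&=\|\pi_\varnothing-\pi'_\varnothing\|_1+\avg_v\|\pi_v-\pi'_v\|_1+\avg_{v,w}\|\pi_{vw}-\pi'_{vw}\|_1,\\
  R(\pi)&=\big(1-\|\pi_\varnothing\|_2^2\big)+\avg_v\big(1-\|\pi_v\|_2^2\big)+\avg_{v,w}\big(1-\|\pi_{vw}\|_2^2\big).
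\end{align*}
Note that $R(\delta_g)=1/n$, which comes from the diagonal.
If a sub-probability vector $\mu$ has a largest entry at $a$, then $\|\mu\|_2^2\le\mu(a)$, and so
\begin{equation}\label{eq:round}
  \|\mu-\delta_a\|_1\le2(1-\mu(a))\le2\big(1-\|\mu\|_2^2\big).
\end{equation}

Fix an expression $\Phi=\sum_i\alpha_i\Phi_i$ in terms of pattern densities, where $\Phi_i$ has $m_i$ factors.
Extend $\Phi$ to soft labelings by replacing each factor in \eqref{eq:factors} with the mass that
$\pi_\varnothing$, $\pi_{v_i}$ or $\pi_{v_iv_j}$ gives to the labels in question.
Then $\Phi(\delta_g)=\Phi(g)$.
Similarly, define
\[
  \Lambda(x,\pi)=\frac1{k!}\avg_{v_1,\dots,v_k}\ \sum_{\mathbf a}\ \pi_\varnothing(a_\varnothing)\prod_i\pi_{v_i}(a_i)\prod_{i<j}\pi_{v_iv_j}(a_{ij})
  \Big[x(\mathbf v)\log\theta_{\mathbf a}+(1-x(\mathbf v))\log(1-\theta_{\mathbf a})\Big].
\]
Here $\mathbf v=(v_1,\dots,v_k)$, the sum runs over labelings $\mathbf a$ of $[k]$,
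and $\theta_{\mathbf a}\in(0,1)$ is the sum of all labels in $\mathbf a$.
Tuples with a repeated vertex contribute nothing when $\pi=\delta_g$, so
\begin{equation}\label{eq:lik}
  n^k\Lambda(x,\delta_g)=\log Q_g(x).
\end{equation}
All the factors involving $\pi$ lie in $[0,1]$.
Changing them one at a time shows that, for any $x:[n]^k\to[0,1]$,
\begin{equation}\label{eq:lip}
  \big|\Lambda(x,\pi)+\Phi(\pi)-\Lambda(x,\pi')-\Phi(\pi')\big|\le\frac{\lambda_0}2\Delta(\pi,\pi'),
  \qquad \lambda_0=C_0+2\sum_i|\alpha_i|m_i,
\end{equation}
where the integer $C_0$ depends only on $k$ and the sets $\cA_j$.

Now apply Lemma \ref{lem:poly} with $m=3k+3$.
By admissibility, the sumset $\mathcal B=\cA_0+\cA_1+\cA_1+\cA_2$ lies in $(0,1)$.
Put $\chi=\sum_{b\in\mathcal B}P_b^{\mathcal B\cup\{0\}}$.
Then $0\le\chi\le1$ on $[0,1]$, and $\chi(0)=0$ because $P_0^{\mathcal B\cup\{0\}}(0)=1$.
To a $k$-graph $x$ we associate the soft labeling $\pi(x)$ given by
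\[
  \pi_\varnothing(a)=P_a^{\cA_0}(r_\varnothing),\qquad
  \pi_v(a)=P_a^{\cA_1}(r_v),\qquad
  \pi_{vw}(a)=\chi(c_{vw})\,P_a^{\cA_2}(r_{vw}).
\]
As $c_{vv}=0$, we have $\pi_{vv}=0$ for every $k$-graph.
For an integer $\lambda\ge\lambda_0$, set
\begin{equation}\label{eq:H}
  \sH(x)=\Lambda(x,\pi(x))+\Phi(\pi(x))-\lambda R(\pi(x)).
\end{equation}
To see that this is a Hamiltonian, expand it into averages of monomials in $\rho$, $d_{v_i}$, $c_{v_iv_j}$ $(i\ne j)$
and $x(\mathbf v)$, the last of which occurs at most once in each monomial.
Each of the other factors is an average of $x(\cdot)$ over at least $k-2\ge1$ new variables.
The factors thus correspond to distinct edges of a $k$-graph $F$, and the averaged monomial is $t(F,x)$.
The coefficients do not depend on $n$, and they are explicit when the $\alpha_i$ are rational.

It remains to compare
\[
  \mu(x)=\frac{\exp\big(n^k\sH(x)+\lambda n^{k-1}\big)}{\Xi_n}
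  \qquad\text{with}\qquad
  \mu'(x)=\sum_g\nu_n(g)Q_g(x).
\]
For an arbitrary $k$-graph $x$, let $\hat g$ select a largest entry from each vector of $\pi(x)$ other than the $\pi_{vv}$.
By \eqref{eq:round} we have $\Delta(\pi(x),\delta_{\hat g})\le2(R(\pi(x))-1/n)$.
So \eqref{eq:lip} gives $\sH(x)+\lambda/n\le\Lambda(x,\delta_{\hat g})+\Phi(\hat g)$, and by \eqref{eq:lik},
\begin{equation}\label{eq:upper}
  \mu(x)\le\nu_n(\hat g)Q_{\hat g}(x)\le\mu'(x).
\end{equation}
Next suppose that $(g,x)$ is readable.
By our choice of $m$, each vector of $\pi(x)$ other than the $\pi_{vv}$ gives mass $1-O(n^{-k-1})$ to the corresponding label of $g$.
Hence $\Delta(\pi(x),\delta_g)$ and $R(\pi(x))-1/n$ are both $O(n^{-k-1})$, and
\[
  \mu(x)\ge\big(1-O(n^{-1})\big)\nu_n(g)Q_g(x).
\]
For large $n$, each $x$ belongs to at most one readable pair.
Summing over these pairs and using Lemma \ref{lem:read}, we obtain $\sum_x\mu(x)\ge1-O(n^{-1})$.
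Together with \eqref{eq:upper}, this gives $\sum_x\mu(x)=1+O(n^{-1})$ and $\sum_x|\mu(x)-\mu'(x)|=O(n^{-1})$.
Since the law of $X_n$ is proportional to $\mu$, both claims follow.
\end{proof}

In the next two sections we describe structures by giving each vertex and each pair a \emph{color} from a fixed finite set.
In Section \ref{sec:main} the colors will become the absolute values of labels.
We call a function of the colors an \emph{energy} if it is $n^3$ times a label polynomial with rational coefficients.
Examples are the number of triples with a given color pattern, $n$ times the number of pairs with a given color pattern,
and the product of an energy with a rational label polynomial.
By \eqref{eq:tau}, every energy has the form $n^k\Phi$ for a rational label polynomial $\Phi$.
So one construction will serve for all $k\ge3$.

\section{A Gibbs measure which records its size}\label{sec:size}

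In this section we construct an energy under which $n$ can be recovered exactly from rough approximations to $202$ densities.
Here and below,
\[
  L=n^{1/200},
\]
and $n$ is assumed to be large.

A configuration $\omega$ consists of a graph $G$ on $[n]$ and subsets $A_j,B_j\subseteq[n]$ for $1\le j\le201$.
Put
\[
  u=1-t(K_2,G),\qquad \Gamma=t(K_3,G)-2t(K_2,G)^2+t(K_2,G),\qquad y_j=|B_j|/n,
\]
and $f(s)=s/n-s^{201}$.
We consider the probability measure proportional to $e^{\sE(\omega)}$, where $\sE$ is the energy
\begin{equation}\label{eq:E}
  \sE(\omega)=n^3\big(f(u)-\Gamma\big)-n\sum_{j=1}^{201}\big(|A_j|-nu^j+y_j\big)^2 .
\end{equation}
The term $f(u)$ makes $u$ comparable to $1/L$, and the term $\Gamma$ pushes it very close to the reciprocal of an integer $q$.
This use of Theorem \ref{thm:bollobas} to obtain integers from densities is due to Hatami and Norine \cite{HN}.
Since $|A_j|$ is an integer, the last sum then makes $y_j$ respond to the fractional part of $n/q^j$.
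The response is distorted by the entropy of $B_j$, and the distortion is undone by the increasing function
\[
  \psi(y)=y+\frac12\log\frac y{1-y}.
\]
Accordingly, we call $\omega$ \emph{typical} if there is an integer $q\in[L/2,5L]$ such that $|u-1/q|\le n^{-1.2}$ and,
for $1\le j\le201$,
\[
  10^{-4}\le y_j\le1-10^{-4}
  \qquad\text{and}\qquad
  \operatorname{dist}\big(n/q^j-\psi(y_j),\mathbb Z\big)\le L^{-3/2}.
\]

\begin{proposition}\label{prop:typical}
Under the measure proportional to $e^{\sE}$,
\[
  \P[\omega\text{ is not typical}]\le e^{-n^{0.9}}
  \qquad\text{and}\qquad
  \P[u>1/L]\le e^{-n^{1.5}}.
\]
\end{proposition}

\subsection{Graphs with few triangles}

Let $\bar G(v,w)=1-G(v,w)$, so that $\bar G(v,v)=1$ and $u=\avg_{v,w}\bar G(v,w)\ge1/n$.
Expanding the triangle density in terms of $\bar G$ gives
\begin{equation}\label{eq:goodman}
  \Gamma=\avg_{v,w,z}\bar G(v,w)\bar G(v,z)\big(1-\bar G(w,z)\big)+2\avg_v\Big(\avg_w\bar G(v,w)-u\Big)^2\ge0 .
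\end{equation}
If $\frac1{r+1}\le u\le\frac1r$ for an integer $r$, then Theorem \ref{thm:bollobas} says that $\Gamma\ge2(\frac1r-u)(u-\frac1{r+1})$.
The larger of the two differences is at least $\frac1{2r(r+1)}\ge u^2/4$, and therefore
\begin{equation}\label{eq:quant}
  \Gamma\ge\frac{u^2}2\min_{q\ge1}\Big|u-\frac1q\Big| .
\end{equation}
The largest value of $n^3f(u)$ is of order $n^2/L$, which is smaller than the entropy of the set of all graphs.
So we need to know that graphs with small $\Gamma$ are few.
We prove this by choosing random pivots, as in correlation clustering \cite{ACN}.

\begin{lemma}\label{lem:few}
At most $e^{n^{1.6}}$ graphs on $[n]$ have $\Gamma\le3/n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Take such a graph and write $N_v=\{w:\bar G(v,w)=1\}$.
By \eqref{eq:goodman},
\[
  \sum_v\sum_{w\in N_v}|N_v\mathbin\triangle N_w|\le2n^3\Gamma\le6n^2 .
\]
Put each vertex in a set $U$ independently with probability $n^{-1/2}\log^2n$.
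By a union bound and Markov's inequality, with positive probability $U$ meets every $N_w$ of size at least $\sqrt n$, and
\[
  |U|\le3\sqrt n\log^2n,\qquad \sum_{v\in U}\sum_{w\in N_v}|N_v\mathbin\triangle N_w|\le18n^{3/2}\log^2n .
\]
Fix such a set.
We can now describe the graph as follows.
Give $U$ and the sets $N_v$ for $v\in U$.
For each $w$ with $|N_w|\ge\sqrt n$, name some $v\in U\cap N_w$ and list the elements of $N_v\mathbin\triangle N_w$.
For each other $w$, list the elements of $N_w$.
This takes $O(n^{3/2}\log^3n)$ bits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
We begin with the marginal law of $G$.
For fixed $G$ and $j$,
\begin{equation}\label{eq:AB}
  e^{-n}\le\sum_{A_j,B_j}e^{-n(|A_j|-nu^j+y_j)^2}\le4^n,
\end{equation}
where the lower bound comes from taking $|A_j|=\lfloor nu^j\rfloor$ and $B_j=\varnothing$.
So $G$ has weight $\exp(n^3F(G)+O(n))$, where $F(G)=f(u)-\Gamma$.
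Let $F^*$ be the maximum of $F$.

For $q\le5L$, let $T_q$ be the complete $q$-partite graph on $[n]$ whose part sizes differ by at most $1$.
It has $u=1/q+O(Ln^{-2})$, and $\Gamma=O(n^{-2})$ by \eqref{eq:goodman}.
Hence
\begin{equation}\label{eq:turan}
  F^*\ge F(T_q)=f(1/q)+O(Ln^{-2}).
\end{equation}
Taking $q=\lceil2L\rceil$ shows that $F^*\ge1/(3nL)$.
In particular the total weight is at least $1$.
Since $f\le1/n$, the graphs with $\Gamma>3/n$ have total weight at most $2^{n^2/2}e^{-2n^2+O(n)}\le e^{-n^2}$.
By Lemma \ref{lem:few}, the remaining graphs with $F(G)<F^*-n^{-1.3}$ have total probability at most
$\exp(n^{1.6}-n^{1.7}+O(n))$.
Thus, outside an event of probability $e^{-n^{1.5}}$,
\begin{equation}\label{eq:near}
  f(u)-\Gamma\ge F^*-n^{-1.3}.
\end{equation}

Assume \eqref{eq:near}.
Then $f(u)\ge1/(4nL)$, which forces $1/(4L)\le u\le1/L$.
This proves the second claim.
Let $1/q$ be the reciprocal of an integer nearest to $u$, so that $L-1\le q\le4L+1$, and put $\delta=|u-1/q|$.
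On $[0,2/L]$ we have $|f'|=O(n^{-1})$.
Combining \eqref{eq:quant}, \eqref{eq:turan} and \eqref{eq:near} gives
\[
  \frac{\delta}{32L^2}\le\Gamma\le f(u)-f(1/q)+2n^{-1.3}\le O(\delta/n)+2n^{-1.3}.
\]
Therefore $\delta=O(L^2n^{-1.3})\le n^{-1.2}$, and
\begin{equation}\label{eq:powers}
  |nu^j-n/q^j|\le201\,n^{-0.2}\qquad(1\le j\le201).
\end{equation}

Now fix $G$ and $j$, and write $s=|A_j|-nu^j$.
If $|s|>3$ then $|s+y_j|>2$.
By \eqref{eq:AB}, this has conditional probability at most $4^ne^{-4n}e^{n}\le e^{-n}$.
Fix also a set $A_j$ with $|s|\le3$.
The conditional probability that $y_j=y$ is proportional to
\[
  \binom n{ny}e^{-n(s+y)^2}=\exp\Big(n\big[h(y)-(s+y)^2\big]+O(\log n)\Big).
\]
The function in square brackets has second derivative at most $-6$, and its maximizer $y^*$ solves $\psi(y^*)=-s$.
It follows that $|\log\frac{y^*}{1-y^*}|\le8$, so $y^*$ is at distance at least $3\cdot10^{-4}$ from $0$ and $1$.
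Comparing with the multiple of $1/n$ nearest to $y^*$, we see that $|y_j-y^*|>L^{-2}$ has conditional probability at most
$n^{O(1)}e^{-3nL^{-4}}\le e^{-n^{0.98}}$.
Otherwise $10^{-4}\le y_j\le1-10^{-4}$ and
\[
  nu^j=|A_j|+\psi(y^*)=|A_j|+\psi(y_j)+O(L^{-2}).
\]
With \eqref{eq:powers} and a union bound over $j$, this proves the first claim.
\end{proof}

\subsection{Decoding the number of vertices}

Put $y_0=u$ and $J=\{0,1,\dots,201\}$.
The next lemma shows that it is enough to know the numbers $y_j$, $j\in J$, to within $3u^3$.
This is far coarser than $1/n$.

\begin{lemma}\label{lem:decode}
There is a deterministic algorithm $\Dec$, running in time polynomial in the bit length of its input, with the following property.
If $\omega$ is typical and $(i_j)_{j\in J}$ are integers with
\begin{equation}\label{eq:approx}
  |i_j-y_ju^{-3}|\le3\qquad\text{for all }j\in J,
\end{equation}
then $\Dec(i_0,\dots,i_{201})=n$.
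\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:decode}]
Typicality gives $u^{-2}=q^2+o(1)$ and $u^{-3}=q^3+o(1)$.
So $q$ is the integer nearest to $\sqrt{i_0}$, and $|i_j/q^3-y_j|\le4q^{-3}$.
The algorithm computes $q$ in this way, and then evaluates $\psi(i_j/q^3)$ to within $q^{-2}$ for each $j\ge1$.
(If $i_0<4$, or if one of these arguments lies outside $[10^{-5},1-10^{-5}]$, it simply outputs $1$.)
This determines $n/q^j$ modulo $1$ with an error $O(L^{-3/2})$, which is less than $1/(2q)$.
Once $n$ is known modulo $q^{j-1}$, the $q$ possible values of $n/q^j$ modulo $1$ are spaced $1/q$ apart,
so the nearest one gives $n$ modulo $q^j$.
After $201$ steps we know $n$ modulo $q^{201}\ge(L/2)^{201}>n$.
\end{proof}

\section{Computation with soft constraints}\label{sec:tableau}

Fix a verifiable set $\cS$.
In this section we add a second layer of colors, together with a penalty which, for typical $\omega$,
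can be made small exactly when $n\in\cS$.

\subsection{The machine and its tableau}

We use a one-tape nondeterministic machine $M$ whose input letters are the subsets of $J$.
On a word with positions $0,\dots,a$, it checks that each $j\in J$ belongs to the letter at exactly one position $i_j$.
It then writes the numbers $i_j$ in binary, applies $\Dec$, and runs the machine for $\cS$ on the result.
All of this is done on extra tracks of the input cells, and $M$ rejects if it runs out of room.
By Lemma \ref{lem:decode}, the following hold for typical $\omega$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $M$ accepts a word, then the positions $i_j$ are defined. If they satisfy \eqref{eq:approx}, then $n\in\cS$.
\item\label{M2} If $n\in\cS$, $a=\lceil u^{-3}\rceil$, and the positions $i_j$ are defined and satisfy \eqref{eq:approx},
then $M$ accepts in $O(L^6)$ steps.
\end{enumerate}
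For \ref{M2}, note that $a\asymp L^3$, that finding the $i_j$ takes $O(a^2)$ steps, and that the rest takes time and space $n^{o(1)}$.
Fix a tile system for $M$ as in Lemma \ref{lem:tiles}.

A \emph{tableau} $\xi$ is a coloring of the following kind.
Each vertex is \emph{idle}, a \emph{token}, a \emph{column} or a \emph{row}.
Columns and rows are called \emph{lines}.
Each line carries a residue modulo $3$ and two flags, \emph{first} and \emph{last}.
Each column also carries a letter, that is, a subset of $J$; the letter of a row is understood to be empty.
Each pair $vw$ carries a tile $\tile(vw)\in\cT$ and bits $\nxt(vw)$, $\cnt(vw)$, $\inc(vw)$ and $\rem_j(vw)$ for $j\in J$.
A pair is \emph{blank} if all its bits are $0$ and its tile is a fixed default tile.

For two columns or two rows, write $v\to v'$ if $\nxt(vv')=1$ and the residue of $v'$ is one more than that of $v$.
For a line $v$, let $\deg_\to(v)$ be the number of $v'$ with $v\to v'$.
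Let $\deg_\cnt(v)$ be the number of tokens $z$ with $\cnt(vz)=1$, and define $\deg_\inc(v)$ and $\deg_{\rem_j}(v)$ in the same way.
Finally, put
\[
  \sigma=nu^{150},\qquad \bon=nu^{84}.
\]
For typical $\omega$ we have $\sigma\asymp L^{50}$ and $\bon\asymp L^{116}$.
The intention is that each column and row of a tiling is represented by about $\sigma$ vertices,
and that a line at position $i$ has $\deg_\cnt\approx i\sigma$.
The number $\bon$ will be the reward for acceptance.

Let $\sV_2$ be the number of pairs which violate one of the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Let $v$ be a line and $z$ a token. If $v$ is first, then $\cnt(vz)=0$. In all cases, $\rem_j(vz)\le\inc(vz)$ for every $j$.
\item\label{R2} Let $v$ be a column and $w$ a row.
Then $\tile(vw)$ lies in $\cT_{\rm left}$ if $v$ is first, in $\cT_{\rm right}$ if $v$ is last, and in $\cT_{\rm top}$ if $w$ is last.
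If $w$ is first, it lies in $\cT_{\rm bottom}$ and has the same letter as $v$.
\end{enumerate}
Let $\sV_3$ be the number of triples $(v,v',z)$ with $v\to v'$ which violate one of the next two.
\begin{enumerate}[label=(R\arabic*),start=3]
\item\label{R3} If $z$ is a token, then $\cnt(v'z)=\cnt(vz)+\inc(vz)$ as integers.
\item\label{R4} If $v,v'$ are columns and $z$ is a row, then $(\tile(vz),\tile(v'z))$ is horizontally compatible.
If $v,v'$ are rows and $z$ is a column, then it is vertically compatible.
\end{enumerate}
For a line $v$, define its numerical error by
\begin{align*}
  \mathrm{err}(v)={}&(\deg_\inc(v)-\sigma)^2+\ind{v\text{ is not last}}\,(\deg_\to(v)-\sigma)^2\\
  &+\sum_{j\text{ in the letter of }v}\big(\deg_\cnt(v)+\deg_{\rem_j}(v)-y_ju^{-3}\sigma\big)^2 .
\end{align*}
Let $N_{\rm col}$ and $N_{\rm row}$ be the numbers of first columns and first rows, $N$ the number of vertices which are not idle,
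and $\kappa$ the number of possible colors of a pair in a tableau.
The \emph{penalty} and the \emph{cost} of $\xi$ are
\begin{align*}
  \sV(\omega,\xi)&=n\sV_2+\sV_3+\sum_{\text{lines }v}\mathrm{err}(v)+\sigma(N_{\rm col}-\sigma)^2+\sigma(N_{\rm row}-\sigma)^2,\\
  \sK(\xi)&=\kappa N^2+n\cdot\#\{\text{pairs which are not blank and contain an idle vertex}\}.
\end{align*}
Both are nonnegative.
Moreover $\sV$, $\sK$ and $\bon$ are energies.
Indeed, $u^{-3}\sigma=nu^{147}$, so each squared expression is $n$ times a polynomial in normalized degrees and densities,
and any missing powers of $1/n$ are supplied by \eqref{eq:tau}.

\subsection{Entropy, completeness and soundness}

The cost does not depend on $\omega$.
Its purpose is to make the entropy of the tableau negligible, even when $\omega$ is not typical.

\begin{lemma}\label{lem:entropy}
We have $1\le\sum_\xi e^{-\sK(\xi)}\le\sum_\xi e^{-\sK(\xi)/2}\le e^{O(\log^2n)}$.
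\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
The tableau with every vertex idle and every pair blank has cost $0$.
For the upper bound, there are at most $(Cn)^N$ ways to choose and color $N$ vertices which are not idle,
and at most $\kappa^{N^2/2}$ ways to color the pairs among them.
Summing over the colors of the other pairs contributes a factor at most $(1+\kappa e^{-n/2})^{n^2}\le2$.
Since $\kappa-\log\kappa\ge1$, the total is at most $2\sum_{N\ge0}(Cn)^Ne^{-N^2/2}=e^{O(\log^2n)}$.
\end{proof}

The next two lemmas compare the cheapest tableau with the reward $\bon$.

\begin{lemma}\label{lem:complete}
If $\omega$ is typical and $n\in\cS$, then some tableau has $\sK+\sV\le\bon/2$.
\end{lemma}

\begin{lemma}\label{lem:sound}
If $\omega$ is typical and some tableau has $\sK/2+\sV\le2\bon$, then $n\in\cS$.
\end{lemma}

The first is proved by blowing up a tiling.
In the second, the tableau may violate many rules and need not resemble a blow-up.
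We pass to a random set of vertices which is sparse enough to avoid all the relevant violations,
but dense enough that lines still have successors.

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Let $s=\lceil\sigma\rceil$ and $a=\lceil u^{-3}\rceil$.
For $j\in J$, divide with remainder to write
\[
  \lfloor y_ju^{-3}\sigma\rfloor=i_js+s_j,\qquad0\le s_j<s .
\]
Then $0\le i_j\le a$ and $|i_j-y_ju^{-3}|\le1+u^{-3}/s\le2$.
By \ref{M2} and Lemma \ref{lem:tiles}, the word whose letter at position $i$ is $\{j:i_j=i\}$ is spelled by a valid tiling of
$\{0,\dots,a\}\times\{0,\dots,a'\}$, with $a,a'\le L^7$.

Choose disjoint classes of $s$ vertices each: column classes indexed by $0,\dots,a$, row classes indexed by $0,\dots,a'$,
and token classes indexed by $0,\dots,\max(a,a')$.
They use $N=O(L^{57})$ vertices, and we leave the rest idle.
A line in class $i$ has residue $i$ modulo $3$.
It is first if $i=0$, and last if $i$ is the largest index of its kind.
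Letters of columns, and tiles of column-row pairs, are copied from the tiling.
Set $\nxt=1$ between consecutive column classes and between consecutive row classes.
For a line in class $i$ and a token in class $i'$, set $\cnt=\ind{i'<i}$ and $\inc=\ind{i'=i}$.
Set $\rem_j=1$ between column class $i_j$ and a fixed set of $s_j$ tokens from class $i_j$.
All other bits are $0$, and all other tiles are the default tile.

Now $\sV_2=\sV_3=0$, each $\mathrm{err}(v)$ is at most $204$, and the last two terms of $\sV$ add up to at most $2\sigma$.
Also $\sK=\kappa N^2$.
So $\sK+\sV=O(L^{114})$, which is less than $\bon/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sound}]
Since $\bon=O(L^{116})=o(n)$, the hypothesis gives
\[
  \sV_2=0,\qquad N=O(L^{58}),\qquad \sV_3+\sum_v\mathrm{err}(v)=O(L^{116}).
\]
It also gives $N_{\rm col},N_{\rm row}\ge\sigma/2$, as otherwise $\sV\ge\sigma^3/4\asymp L^{150}$.
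Call a line $v$ \emph{bad} if $\mathrm{err}(v)>L^{80}$.
Call a pair $v\to v'$ \emph{bad} if \ref{R3} fails for more than $L^{40}$ tokens, and call a triple \emph{bad} if it violates \ref{R4}.
There are $O(L^{36})$ bad lines, $O(L^{76})$ bad pairs and $O(L^{116})$ bad triples,
and each bad pair or triple consists of distinct vertices.

Put each line in a set $U$ independently with probability $L^{-49}$.
The expected numbers of bad lines, pairs and triples inside $U$ are $O(L^{-13})$, $O(L^{-22})$ and $O(L^{-31})$.
A line which is neither bad nor last has at least $\sigma-L^{40}\ge\sigma/2$ successors,
and $U$ misses any given set of $\sigma/2$ lines with probability $e^{-\Omega(L)}$.
So we may fix $U$ which contains nothing bad, contains a first column and a first row,
and contains a successor of each of its lines that is not last.

Start at a first column $v_0\in U$ and follow successors $v_0\to v_1\to\cdots$ in $U$, stopping on reaching a last column.
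By \ref{R1}, $\deg_\cnt(v_0)=0$.
Each token violating \ref{R3} does so by at most $2$, and neither $v_i$ nor $v_i\to v_{i+1}$ is bad.
Hence
\[
  |\deg_\cnt(v_{i+1})-\deg_\cnt(v_i)-\sigma|\le3L^{40}.
\]
As $\deg_\cnt\le N$, the walk stops at some index $a\le2N/\sigma=O(L^8)$, and
\begin{equation}\label{eq:position}
  |\deg_\cnt(v_i)-i\sigma|=O(L^{48})=o(\sigma)\qquad(0\le i\le a).
\end{equation}
In the same way we obtain rows $w_0\to\cdots\to w_{a'}$ in $U$, leading from a first row to a last one.
By \ref{R2} and \ref{R4}, the map $(i,i')\mapsto\tile(v_iw_{i'})$ is a valid tiling which spells the letters of $v_0,\dots,v_a$.
So $M$ accepts this word, and in particular the positions $i_j$ are defined.

Fix $j\in J$ and let $v=v_{i_j}$.
By \ref{R1} and the fact that $v$ is not bad,
\[
  0\le\deg_{\rem_j}(v)\le\deg_\inc(v)\le\sigma+L^{40}
  \qquad\text{and}\qquad
  |\deg_\cnt(v)+\deg_{\rem_j}(v)-y_ju^{-3}\sigma|\le L^{40}.
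\]
Dividing by $\sigma$ and using \eqref{eq:position} gives $|i_j-y_ju^{-3}|\le1+o(1)$.
So \eqref{eq:approx} holds, and $n\in\cS$ by \ref{M1}.
\end{proof}

\section{Size dependence, hardness and limit structure}\label{sec:main}

We now assemble the preceding sections.
Section \ref{sec:main_size} proves Theorem \ref{thm:size}, Section \ref{sec:main_hard} deduces Theorem \ref{thm:hard},
and Section \ref{sec:main_limit} obtains Theorem \ref{thm:limit} directly from the simulation theorem.

\subsection{Proof of main result}\label{sec:main_size}

\begin{proof}[Proof of Theorem \ref{thm:size}]
A pair $(\omega,\xi)$ is the same thing as a coloring of the vertices and pairs from two fixed finite sets.
Identify the vertex colors with distinct positive rationals, and let $\cA_1$ consist of these and their negatives.
Define $\cA_2$ from the pair colors in the same way, and let $\cA_0=\{p_0,p_1\}$.
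These sets are admissible if the rationals are small enough.
For each value of $g_\varnothing$, every $(\omega,\xi)$ arises from the same number of labelings, namely $2^{n+\binom n2}$.
There is a rational label polynomial $\Phi$ with
\begin{equation}\label{eq:Phi}
  n^k\Phi(g)=\sE(\omega)-\sK(\xi)+\ind{g_\varnothing=p_1}\big(\bon(\omega)-\sV(\omega,\xi)\big).
\end{equation}
Let $\sH$ be the explicit Hamiltonian given by Theorem \ref{thm:sim}.
The odds between the two values of $g_\varnothing$ are
\[
  \mathcal O_n\coloneqq\frac{\nu_n(g_\varnothing=p_1)}{\nu_n(g_\varnothing=p_0)}
  =\frac{\E\big[e^{\bon(\omega)}\sum_\xi e^{-\sK(\xi)-\sV(\omega,\xi)}\big]}{\sum_\xi e^{-\sK(\xi)}},
\]
where $\omega$ has the law proportional to $e^{\sE}$.
Recall that $\bon\asymp L^{116}=n^{0.58}$ for typical $\omega$.

Suppose that $n\in\cS$.
For typical $\omega$, the quantity inside the expectation is at least $e^{\bon/2}$ by Lemma \ref{lem:complete}.
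So Proposition \ref{prop:typical} and Lemma \ref{lem:entropy} give
\begin{equation}\label{eq:yes}
  \mathcal O_n\ge e^{\Omega(n^{0.58})}.
\end{equation}
Suppose instead that $n\notin\cS$.
For typical $\omega$, Lemma \ref{lem:sound} gives $\sK+\sV\ge\sK/2+2\bon$ for every tableau.
For other $\omega$ we use $\sV\ge0$, together with $\bon\le n^{0.58}$ if $u\le1/L$ and $\bon\le n$ in general.
Proposition \ref{prop:typical} and Lemma \ref{lem:entropy} now give
\begin{equation}\label{eq:no}
  \mathcal O_n\le e^{O(\log^2n)}\Big(e^{-\Omega(n^{0.58})}+e^{n^{0.58}-n^{0.9}}+e^{n-n^{1.5}}\Big)=o(1).
\end{equation}
So with $\nu_n$-probability $1-o(1)$, the label $g_\varnothing$ equals $p_1$ if $n\in\cS$ and $p_0$ if not.
By Lemma \ref{lem:read}, $\rho(x)-g_\varnothing\to0$ in probability under the mixture $\sum_g\nu_n(g)Q_g$.
By Theorem \ref{thm:sim}, this mixture is within $o(1)$ of the law of $X_n$.
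\end{proof}

\subsection{Hardness of sampling and of normalization}\label{sec:main_hard}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take a binary language $\mathcal L\in\NEXP\setminus\BPEXP$, accepted in nondeterministic time $O(2^{\ell^c})$ for some integer $c\ge1$.
(Any $\NEXP$-complete language will do.)
For a word $w$ of length $\ell$, let $n(w)$ be the integer whose binary expansion is $1w1$ followed by $\ell^{2c}$ zeros.
The set $\cS=\{n(w):w\in\mathcal L\}$ is accepted in nondeterministic time $2^{O(\sqrt{\log n})}$, so it is verifiable.
Since $n(w)=2^{\mathrm{poly}(\ell)}$, no randomized algorithm with bounded error decides whether $n\in\cS$,
for all large $n$, in time polynomial in $n$.

For (a), we may assume $\eps<\frac12$.
Apply Theorem \ref{thm:size} with a rational $p_0<\eps/2$ and $p_1=1-p_0$.
Suppose that a sampler as in (a) exists.
Run it, and test whether a uniformly random $k$-set is an edge of its output.
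The probability of a positive answer is within $\frac12-\eps+o(1)$ of $\E[\rho(X_n)]$.
For large $n$ it is therefore at least $\frac12+\frac\eps3$ if $n\in\cS$, and at most $\frac12-\frac\eps3$ otherwise.
A majority vote over a bounded number of runs decides $\cS$, which is a contradiction.

For (b), let $\sH$ be the same Hamiltonian.
Let $\sH'$ be obtained from Theorem \ref{thm:sim} by taking $\cA_0=\{p_0\}$ and dropping the last term of \eqref{eq:Phi}.
We choose $\lambda$ large enough to serve for both.
Then
\[
  Z_n(\sH)/Z_n(\sH')=(1+o(1))(1+\mathcal O_n).
\]
By \eqref{eq:yes} and \eqref{eq:no}, approximations of both partition functions within a factor $e^{\sqrt n}$ would decide $\cS$,
after boosting their success probabilities by taking medians.
So at least one of $\sH$ and $\sH'$ is as required.
\end{proof}

\subsection{Extremal graph problems as free energies}\label{sec:main_limit}

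\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take the admissible sets $\cA_0=\{\frac12\}$, $\cA_1=\{0\}$ and $\cA_2=\{0,\pm k^{-2}\}$,
and let $G(g)$ be the graph formed by the pairs with nonzero label.
Any polynomial $\Phi$ in the homomorphism densities of $G(g)$ is a label polynomial.
Let $\sH$ be the corresponding Hamiltonian \eqref{eq:H}.
There are at most $3^{n^2}=e^{o(n^k)}$ labelings, and the maximum of $\Phi$ over graphs on $[n]$ tends to its maximum over graphons.
So Theorem \ref{thm:sim} gives
\begin{equation}\label{eq:free}
  \lim_{n\to\infty}n^{-k}\log Z_n(\sH)=\max_W\Phi(W),
\end{equation}
and the same count shows that $\Phi(G(g))\to\max_W\Phi(W)$ in probability under $\nu_n$.

For (a), take $\Phi=-\sum_i\big(t(G_i,\cdot)-t(G_i,W_*)\big)^2$, with the graphs of Theorem \ref{thm:half}.
The numbers $t(G_i,W_*)$ are volumes of rational polytopes, so they are rational.
By compactness, all homomorphism densities of $G(g)$ converge in probability to those of $W_*$.
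The densities of stars are the moments of the normalized degrees,
so the empirical distribution of $\deg_{G(g)}(v)/n$ tends to the uniform distribution on $[0,1]$.
For a readable pair $(g,x)$ we have, uniformly in $v$,
\[
  \avg_w\big(c_{vw}(x)-\tfrac12\big)^2=k^{-4}\deg_{G(g)}(v)/n+o(1).
\]
Lemma \ref{lem:read} and Theorem \ref{thm:sim} complete the proof of (a).

For (b), take $\Phi=\gamma\,t(K_2,\cdot)-t(K_3,\cdot)$.
By \eqref{eq:lip}, one value of $\lambda$ works for all $\gamma\in[0,3]$, and then \eqref{eq:H} has the form $\sH_0+\gamma\sH_1$
with $\sH_0,\sH_1$ explicit.
By Theorem \ref{thm:bollobas}, the limit \eqref{eq:free} equals
\[
  \sup_{q\ge1}\Big[\gamma\Big(1-\frac1q\Big)-\Big(1-\frac1q\Big)\Big(1-\frac2q\Big)\Big].
\]
The term with index $q+1$ exceeds the one with index $q$ exactly when $\gamma>\gamma_q\coloneqq3-\frac2q-\frac2{q+1}$.
The numbers $\gamma_q$ increase strictly to $3$, so for each $q\ge2$ the slope jumps at $\gamma_q$ from $1-\frac1q$ to $1-\frac1{q+1}$.

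For (c), given an instance $\Psi=\sum_ia_i\,t(G_i,\cdot)$ of the problem in Theorem \ref{thm:hn}, take $\Phi=-t(K_2,\cdot)\Psi$.
An explicit $\sH$ can be computed from $\Psi$ by \eqref{eq:lip} and \eqref{eq:H}.
We claim that the right-hand side of \eqref{eq:rs} is $0$.
The number $\sH(p)$ is obtained by substituting into \eqref{eq:H} the function $x\equiv p$ on all of $[n]^k$.
This function has $r_v=r_{vw}=0$, so the vectors $\pi_v$ and $\pi_{vw}$ are supported on the label $0$.
Let $\pi'$ be the soft labeling with $\pi'_\varnothing=\delta_{1/2}$ and $\pi'_v=\pi'_{vw}=\delta_0$, including on the diagonal.
Then $\Delta(\pi(x),\pi')\le2R(\pi(x))$ by \eqref{eq:round}, and $\Phi(\pi')=0$ because of the factor $t(K_2,\cdot)$.
So \eqref{eq:lip} gives
\[
  \sH(p)\le\Lambda(x,\pi')=-\frac{\log2}{k!}.
\]
Equality holds at $p=\frac12$, where $\pi(x)=\pi'$.
Since $h$ attains its maximum $\log2$ at $\frac12$, the claim follows.

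By \eqref{eq:free}, $\sH$ is thus replica symmetric if and only if $\max_W\Phi(W)=0$.
This happens exactly when $\Psi(W)\ge0$ for every graphon of positive edge density.
By continuity and the density of graphs among graphons, that is equivalent to $\Psi(G)\ge0$ for every graph $G$,
which is undecidable by Theorem \ref{thm:hn}.
\end{proof}

\end{document}
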